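\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hmargin=30mm,vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[A sharp condition for DEC fill-ins]{DEC fill-ins under a sharp pointwise condition on the Bartnik data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
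We study which spacetime Bartnik data $(\Sigma,\gamma,H,P,\omega)$ bound a compact $n$-dimensional initial data set satisfying the dominant energy condition (DEC). We show for all $n\geq3$ that the inequality
\[
[H+|\omega|]_+^2-[P]_+^2+2|\nabla P|<\tfrac{n-1}{n-2}R_\gamma
\]
is sufficient, and that none of its constants can be improved. In contrast to the recent condition of Ellithy, Kakkat and McCormick, it involves no derivative of $H$ or $\omega$. Under either condition, imposed only up to a boost, the fill-in can be placed on any compact manifold having $\Sigma$ as a boundary component. In particular, no horizon is needed when $\Sigma$ is null-cobordant.

As applications, we obtain Riemannian fill-ins with a prescribed lower bound on scalar curvature, an estimate for the Bartnik--Bray inner mass, and a positive mass theorem with untrapped boundary that has no spin assumption.
\end{abstract}

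\maketitle
\tableofcontents

\section{Introduction}

The fill-in problem for scalar curvature asks whether a closed manifold $(\Sigma^{n-1},\gamma)$ and a function $H$ arise as the boundary metric and mean curvature of a compact manifold with non-negative scalar curvature. The positive mass theorem rules this out when $H$ is large \cite{ShiTam}. In the other direction, fill-ins with a minimal inner boundary are known to exist when $H>0$ and either $\frac{n-2}{n-1}\max H^2<\min R_\gamma$, or more generally $\frac{n-2}{n-1}H^2<R_\gamma-2H\Delta H^{-1}$; see McCormick and Miao \cite{MM}, and also \cite{Jauregui,SWWZ}.

In general relativity the metric is replaced by an \emph{initial data set} $(\Omega,g,K)$, with energy and momentum densities
\[
2\mu=R_g-|K|_g^2+(\tr_gK)^2,\qquad J=\dive_gK-d\tr_gK.
\]
The \emph{dominant energy condition} (DEC) is $\mu\geq|J|_g$, and the strict DEC is $\mu>|J|_g$. On the boundary one prescribes \emph{Bartnik data} $\D=(\Sigma,\gamma,H,P,\omega)$, where $P=\tr_\Sigma K$ and $\omega=K(\nu,\cdot)|_{T\Sigma}$ for the outward normal $\nu$. A fill-in \emph{with horizon} has further boundary components, each of them marginally outer or inner trapped (a MOTS or a MITS).

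Most work on this problem concerns obstructions; see \cite{KKL,Raulot,Chow} and the references there. The existence theorem that we start from is due to Ellithy, Kakkat and McCormick \cite[Theorem 1]{EKM}. They construct a DEC fill-in with totally geodesic horizon whenever $H>0$ and
\begin{equation}\label{eq-EKM}
\begin{split}
\frac{n-2}{n-1}H^2<{}&R_\gamma-2H\Delta H^{-1}-2|\omega|^2\\
&-2\Big[\big(\dive\omega-2\langle\nabla\log H,\omega\rangle\big)^2+\big(H|\omega|+|\nabla P|\big)^2\Big]^{\frac12}.
\end{split}
\end{equation}
They can remove the horizon when $n=3$, and leave open when this is possible in higher dimensions.

In this article we show that the derivatives of $H$ and $\omega$ are not needed, and that $P$ can be made to contribute with a favourable sign. Writing $[x]_+=\max(x,0)$, our condition is
\begin{equation}\label{eq-main}
[H+|\omega|]_+^2-[P]_+^2+2|\nabla P|<\frac{n-1}{n-2}R_\gamma .
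\end{equation}
We write $\D\preceq\D'$ when the pair satisfies the crease condition of Kazaras, Khuri and Lin \cite{KKL}, recalled in Section \ref{sec-setup}. This includes the case in which $\D'$ is $\D$ or a boost of it. The main results are as follows, with the location of the full statements in parentheses.

\begin{introthm}[Theorem \ref{thm-main} and Corollary \ref{cor-sharp}]\label{intro-main}
Let $n\geq3$. Suppose that some $\D'\succeq\D$ satisfies \eqref{eq-main}, or has $H>0$ and satisfies \eqref{eq-EKM}. Then every compact connected $n$-manifold having $\Sigma$ as a boundary component carries strict DEC initial data that induce $\D$ on $\Sigma$, and for which each other boundary component is a MOTS or a MITS. In particular, $\D$ has a DEC fill-in with horizon, and it has one without horizon if and only if $\Sigma$ is null-cobordant.

None of the coefficients of $R_\gamma$, $[P]_+^2$, $|\nabla P|$ and $|\omega|$ in \eqref{eq-main} can be improved.
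\end{introthm}

By time reversal, $[P]_+$ may be replaced by $[-P]_+$. So if $H\geq0$, $\omega=0$ and $P$ does not change sign, it is enough that
\[
H^2-P^2+2|\nabla P|<\frac{n-1}{n-2}R_\gamma .
\]
Equality holds here for the spheres of symmetry in Minkowski space. One might hope that the gradient term can be dropped too, or even that positive Hawking energy is sufficient. Section \ref{sec-sharp} shows that both statements fail for spin fill-ins.

The principal new result is the sufficiency of \eqref{eq-main}. When $H$ is constant, \eqref{eq-EKM} implies \eqref{eq-main}. For general $H$ neither condition implies the other, and we include both so that Theorem \ref{intro-main} contains \cite[Theorem 1]{EKM}. The term $-2H\Delta H^{-1}$ is, however, a loss on average, since its integral is $-2\int|\nabla\log H|^2$. For instance, if $R_\gamma$ is positive and non-constant and $\frac{n-2}{n-1}H^2=(1-\eps)R_\gamma$ with $\eps$ small, then \eqref{eq-EKM} fails even for $P=0$ and $\omega=0$.

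To our knowledge the result is also new in time symmetry.

\begin{introthm}[Theorem \ref{thm-riem}]
Let $\lambda\in\mathbb R$ and suppose that $[H]_+^2<\frac{n-1}{n-2}R_\gamma-\frac{n-1}{n}\lambda$ on $\Sigma$. Then $(\Sigma,\gamma,H)$ has a fill-in on $[0,1]\times\Sigma$ with $R_g>\lambda$ and totally geodesic inner boundary.
\end{introthm}

Geodesic spheres in space forms give equality in this condition. For $n=3$ and $\lambda=0$, a fill-in by a ball can also be obtained from the Weyl embedding, whose mean curvature is at least $\sqrt{2R_\gamma}$. That argument has no counterpart in higher dimensions.

Our construction also controls the size of the horizon, and therefore the Bartnik--Bray inner mass $\m_{BB}$. Let $r_o$ be the area radius of $\gamma$.

\begin{introthm}[Theorem \ref{thm-mass} and Corollary \ref{cor-mass}]
Suppose that $P=0$, $H>0$ and \eqref{eq-main} holds. Then
\[
\m_{BB}(\D)\geq\frac{r_o^{n-2}}2\min_\Sigma\Big(1-\frac{n-2}{n-1}\frac{(H+|\omega|)^2}{R_\gamma}\Big).
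\]
\end{introthm}

Finally, since the horizon can be removed, the positive mass theorem with corners of Jang and Wood \cite{JW} applies. It gives $E\geq|p|$, in all dimensions and without a spin assumption, for asymptotically flat DEC data whose boundary satisfies the hypothesis of Theorem \ref{intro-main} (Theorem \ref{thm-pmt}).

The collars in \cite{MM,EKM} are warped products whose lapse is a multiple of $1/H$, and this is the source of the term $H\Delta H^{-1}$. We use metrics $u^{4/(n-2)}(N^2dt^2+\gamma)$ and treat the lapse $N$ as an unknown. Since $\p_t$ is conformal Killing, there is a Pohozaev identity, as in \cite{Schoen}. It says that for any $N$, the boundary mean curvature is large enough on average with respect to the weight $N$. A degree argument then finds an $N$ for which it is large enough at every point. The pattern is that of deducing a market equilibrium from Walras' law.

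\begin{rem}
Two natural questions remain open. We do not know whether $[P]_+^2$ may be replaced by $P^2$ when $P$ changes sign, and we have not found one condition that interpolates between \eqref{eq-EKM} and \eqref{eq-main}.
\end{rem}

The article is organised as follows. Section \ref{sec-setup} contains the definitions and a lemma for smoothing creases. The fill-ins are constructed in Section \ref{sec-fillins}. We estimate the inner mass in Section \ref{sec-mass}, and Section \ref{sec-pmt} treats the positive mass theorem and the sharpness of \eqref{eq-main}.

\section{Setup and Definitions}\label{sec-setup}

All objects are smooth, $n\geq3$, and $\Sigma$ is closed and connected. Unless marked otherwise, norms, integrals and the operators $\nabla$, $\dive$, $\Delta$ refer to $\gamma$.

\subsection{Bartnik data}

The null expansions are $\theta_\pm=H\pm P$. A MOTS has $\theta_+=0$ and a MITS has $\theta_-=0$; on a horizon these are computed with the normal pointing into the fill-in. The \emph{boost} by $f\in C^\infty(\Sigma)$ is the affine map
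\[
B_f(H,P,\omega)=(H\cosh f+P\sinh f,\ H\sinh f+P\cosh f,\ \omega+df).
\]
Its linear part $B_f^0$ preserves the cone $\mathcal C=\{(e_0,e_1,e_2):e_0\geq(e_1^2+|e_2|^2)^{1/2}\}$ and its interior. For data with the same metric $\gamma$, we write $\D\preceq\D'$ if, for some $f$,
\begin{equation}\label{eq-crease}
B_f(H',P',\omega')-(H,P,\omega)\in\mathcal C\qquad\text{at every point of }\Sigma.
\end{equation}

\subsection{DEC fill-ins}

\begin{defn}
We call $\D$ \emph{universally fillable} if the following holds for every compact connected $n$-manifold $W$ having $\Sigma$ as a boundary component. There are strict DEC data on $W$ that induce $\D$ on $\Sigma$, and for which each other boundary component is a MOTS or a MITS. Moreover, those other components that admit positive scalar curvature can be taken totally geodesic, with $K=0$ nearby.
\end{defn}

This property is invariant under time reversal $(P,\omega)\mapsto(-P,-\omega)$. The next lemma shows that it passes from $\D'$ to any $\D\preceq\D'$. The lemma is a spacetime version of the boundary deformations in \cite{BMN,BH}. For $f=0$ it is close to Lin's gluing theorem (see \cite[Section 5]{EKM}) and to the mollification in \cite{JW}, both of which keep $P$ fixed.

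\begin{lem}\label{lem-crease}
Let $(\Omega,g,K)$ induce $\D'$ on a boundary component $\Sigma$, let $\D\preceq\D'$, and let $\eps>0$. Then $(g,K)$ can be changed in an arbitrarily small neighbourhood of $\Sigma$ to data $(\tilde g,\tilde K)$ that induce $\D$ and satisfy
\[
|\tilde g-g|_g\leq\eps,\qquad \tilde\mu-|\tilde J|_{\tilde g}\geq\mu-|J|_g-\eps .
\]
If $K=0$ and $\D=(\Sigma,\gamma,H,0,0)$ with $H\leq H'$, then we can take $\tilde K=0$.
\end{lem}

\begin{proof}
Near $\Sigma$ write $g=ds^2+\gamma_s$ with $s\leq0$, and $K=k\,ds^2+2\omega_s\,ds+K^T$. Let $A=\frac12\p_s\gamma_s$, and let $H_s$ and $P_s$ be the traces of $A$ and $K^T$. With all operations taken with respect to $\gamma_s$,
\begin{equation}\label{eq-gauss}
\begin{split}
2\mu&=R_{\gamma_s}-2\p_sH_s-H_s^2-|A|^2+2kP_s+P_s^2-|K^T|^2-2|\omega_s|^2,\\
J(\p_s)&=-\p_sP_s+kH_s+\dive\omega_s-\langle A,K^T\rangle,\\
J^T&=\p_s\omega_s-dk+H_s\omega_s+\dive K^T-dP_s .
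\end{split}
\end{equation}
A $C^2$-small change of $\gamma_s$ raises $H'$ by a small constant and fixes the other data. We may therefore assume that the vector in \eqref{eq-crease} lies in the interior of $\mathcal C$.

Put $X=(H,P,\omega)$ and $X'=(H',P',\omega')$, and join $X'$ to $X$ by the path
\[
X^\vartheta=(H^\vartheta,P^\vartheta,\omega^\vartheta)=B_{\vartheta f}\big((1-\vartheta)X'+\vartheta B_{-f}X\big),\qquad 0\leq\vartheta\leq1 .
\]
Then
\[
\p_\vartheta X^\vartheta=(fP^\vartheta,fH^\vartheta,df)-(e_0,e_1,e_2),\qquad (e_0,e_1,e_2)=B^0_{(\vartheta-1)f}(B_fX'-X).
\]
By compactness, $e_0-(e_1^2+|e_2|^2)^{1/2}\geq\delta$ for some $\delta>0$.

For small $\ell>0$, set $\vartheta=e^{s/\ell}$, $(\hat H,\hat P,\hat\omega)=X^\vartheta-X'$ and $\phi=\frac1{n-1}\int_0^s\hat H\,ds$. Together with their tangential derivatives, $\hat H,\hat P,\hat\omega$ are $O(\vartheta)$ and $\phi$ is $O(\ell)$. Let $\chi(s)$ be a cut-off supported in $(-s_1,0]$ and equal to $1$ on $[-s_1/2,0]$. Define $\tilde g=ds^2+e^{2\chi\phi}\gamma_s$ and
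\[
\tilde k=k+\chi f\vartheta',\qquad\tilde\omega_s=\omega_s+\chi\hat\omega,\qquad\tilde K^T=e^{2\chi\phi}\Big(K^T+\frac{\chi\hat P}{n-1}\gamma_s\Big).
\]
These data induce $\D$ at $s=0$, and $\tilde g-g=O(\ell)$. For fixed $s_1$, the change on $\{s\leq-s_1/2\}$ is $O(\ell)$ in $C^2$.

On $\{s\geq-s_1/2\}$ we use \eqref{eq-gauss} and $\vartheta=\ell\vartheta'$. The terms coming from $\tilde k$ cancel the infinitesimal boost $(fP^\vartheta,fH^\vartheta,df)$, which leaves
\[
\big(\tilde\mu-\mu,\ (\tilde J-J)(\p_s),\ \tilde J^T-J^T\big)=\vartheta'\,(e_0,e_1,-e_2)+O\big(\ell+(|s|+\ell)\vartheta'\big),
\]
with constants independent of $s_1$ and $\ell$. Hence
\[
\tilde\mu-|\tilde J|_{\tilde g}\geq\mu-|J|_g+(\delta-Cs_1-C\ell)\vartheta'-C\ell .
\]
It remains to choose first $s_1$ and then $\ell$ small. For the last claim, take $f=0$.
\end{proof}

\section{Construction of DEC fill-ins}\label{sec-fillins}

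We first build strict DEC data on a half-cylinder, and then close off its end. The main work is the choice of the lapse in Section \ref{subsec-lapse}.

\subsection{The collar ansatz}

Set $\alpha=\frac{n-2}{2(n-1)}\in(0,\frac12)$. For a positive function $N$ on $\Sigma$, we write
\[
\A w=N\dive(N\nabla w),\qquad m=-\alpha N\Delta N .
\]
For a positive function $u(t,y)$ on $(-\infty,0]\times\Sigma$ with $u(0,\cdot)=1$, consider
\begin{equation}\label{eq-ansatz}
g=u^{\frac4{n-2}}\big(N^2dt^2+\gamma\big).
\end{equation}
The metric in brackets has scalar curvature $R_\gamma-2N^{-1}\Delta N$ and Laplacian $N^{-2}(\p_t^2+\A)$. The conformal change formulas therefore give
\begin{equation}\label{eq-scal}
u^{\frac{n+2}{n-2}}R_g=R_\gamma u-\frac2{\alpha N^2}\big(u_{tt}+\A u-mu\big),\qquad H_{\{t=0\}}=\frac{u_t(0,\cdot)}{\alpha N}.
\end{equation}

We say that $(g,K)$ is a \emph{good collar} if the following hold:
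\begin{itemize}
\item $g$ has the form \eqref{eq-ansatz}, and $K=K_0+\frac P{n-1}g$ with $\tr_gK_0=0$ and $P=P(y)$;
\item $(g,K)$ is independent of $t$ for $t\ll0$;
\item at every point,
\begin{equation}\label{eq-good}
R_g-|K_0|_g^2+\frac n{n-1}[P]_+^2>2|J|_g .
\end{equation}
\end{itemize}
Since $2\mu=R_g-|K_0|_g^2+\frac n{n-1}P^2$, a good collar satisfies the strict DEC. The next lemma rests on the familiar fact that $(g,cg)$ satisfies the DEC when the constant $c$ is large.

\begin{lem}\label{lem-close}
The Bartnik data induced at $t=0$ by a good collar are universally fillable. They also have a strict DEC fill-in with horizon on some $[t_1,0]\times\Sigma$, whose metric is as $C^0$-close to $g$ as we wish.
\end{lem}

\begin{proof}
Choose a metric $g_W$ on $W$ that agrees near $\Sigma$ with a piece of the $t$-independent end. Make the other boundary components totally geodesic. Near those that admit positive scalar curvature, take $g_W$ to be a product with such a cross-section. Fix $c>\max[P]_+$ with $\frac n{n-1}c^2>-\min R_{g_W}$. Then $(g_W,\frac c{n-1}g_W)$ satisfies the strict DEC.

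On the end of the collar, replace $K$ by $(1-\zeta)K+\zeta\frac c{n-1}g$, where $\zeta(t)$ goes from $0$ to $1$ as $t$ decreases. Since $(1-\zeta)P+\zeta c\geq P$, twice the new energy density is at least the left-hand side of \eqref{eq-good}. The new momentum density is $(1-\zeta)J+O(|\zeta'|)$. So the strict DEC persists if $\zeta$ varies slowly. We truncate the collar where $\zeta=1$ and attach $W$, which does not change the diffeomorphism type of $W$.

At a component with positive scalar curvature, attach a long product cylinder and decrease $c$ slowly to zero along it. Each remaining component has $(H,P,\omega)=(0,c,0)$ with respect to the outward normal. Lemma \ref{lem-crease} changes this to $(-c,c,0)$, which is a MITS with respect to the inward normal. For the second claim, take $W$ to be a piece of the end with $g_W=g$, and use only this last step.
\end{proof}

\subsection{The choice of lapse}\label{subsec-lapse}

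\begin{prop}\label{prop-lapse}
Let $a\in(0,1)$, $F\in C^\infty(\Sigma\times\mathbb R)$ and $b\in C^\infty(\Sigma)$, and suppose that
\begin{equation}\label{eq-bF}
b>0,\qquad b(y)^2<2\int_a^1F(y,s)\,ds\qquad\text{for all }y\in\Sigma .
\end{equation}
Then there are smooth functions $N>0$ on $\Sigma$ and $u:(-\infty,0]\times\Sigma\to[a,1]$ such that
\[
u_{tt}+\A u\leq mu+N^2F(y,u),\qquad u(0,\cdot)=1,\qquad u_t(0,\cdot)>bN .
\]
Moreover, $u_t\geq0$ and every derivative of $u$ is bounded.
\end{prop}

\begin{proof}
We solve a family of problems on finite cylinders, using a priori estimates and the Leray--Schauder degree.

The values of $F$ for $s<a$ do not enter the statement. After cutting $F$ off just below $a$, we may fix $\delta\in(0,\frac12(1-a^2))$ with $b^2+2\delta<2\int_{s_0}^1F\,ds$ for all $s_0\in[0,a]$. Take a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. For $\sigma\in[0,1]$ and $\Lambda\geq2/\delta$, let
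\[
F_\sigma(y,s)=\sigma F(y,s)+(1-\sigma)s-\sigma\Lambda\chi\big(\Lambda^2(s-\sigma a)\big).
\]
The last term has integral at most $1/\Lambda$ in absolute value over $[\sigma a,1]$, and it vanishes for $s\geq\frac{1+a}2$. Hence, with $C$ independent of $\sigma$ and $\Lambda$,
\begin{enumerate}[label=(\alph*)]
\item $2\int_{\sigma a}^1F_\sigma\,ds\geq\sigma^2b^2+\delta$;
\item $F_\sigma(y,s)\leq Cs$ for $\sigma a\leq s\leq1$;
\item $|F_\sigma|+|\p_sF_\sigma|\leq C$ for $\frac{1+a}2\leq s\leq1$;
\item $F_\sigma(y,\sigma a)\leq\sigma(C-\Lambda)$.
\end{enumerate}

Let $q=\alpha/2$, $T\geq2$ and $Z=[-T,0]\times\Sigma$. We look for smooth $N>0$ and $u$ with
\begin{equation}\label{eq-problem}
\begin{gathered}
u_{tt}+\A u=mu+N^2F_\sigma(y,u)\quad\text{and}\quad u_t\geq0\quad\text{on }Z,\\
u(-T,\cdot)=\sigma a,\qquad u(0,\cdot)=1,\qquad u_t(0,\cdot)=h:=\sigma bN+N^{-q}.
\end{gathered}
\end{equation}
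For any solution, $v=u_t$ satisfies
\begin{equation}\label{eq-v}
v_{tt}+\A v=\big(m+N^2\p_sF_\sigma(y,u)\big)v,\qquad v_t(0,\cdot)=m+N^2F_\sigma(y,1).
\end{equation}
By the strong maximum principle, $v>0$ and hence $u>0$ for $t>-T$.

We write $M=\max N$ and $S_\kappa(t)=\sinh(\kappa(t+T))/\sinh(\kappa T)$, and note that $S_\kappa'(0)\leq\kappa+1$. Below, $C$ never depends on $\sigma$, $T$ or the solution. In Steps 1--4 it does not depend on $\Lambda$ either.

\smallskip
\noindent\emph{Step 1. The minimum of $N$.}
The substitution $U=N^\alpha u$ removes the second derivatives of $N$ from the equation:
\begin{equation}\label{eq-U}
U_{tt}+N^{1+2\alpha}\dive\big(N^{1-2\alpha}\nabla U\big)+\alpha^2|\nabla N|^2U=N^{2+\alpha}F_\sigma(y,u).
\end{equation}
By (b), the right-hand side is at most $CN^2U$. We drop the non-negative term $\alpha^2|\nabla N|^2U$ and apply the maximum principle, to get $U\geq(\min N)^\alpha S_\kappa$ with $\kappa=\sqrt C\,M$.

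Equality holds at $t=0$ at a minimum point of $N$. Comparing $t$-derivatives there gives $M^{-q}\leq(\min N)^{-q}\leq C(1+M)$. Consequently,
\begin{equation}\label{eq-step1}
M\geq1/C,\qquad(\min N)^{-q}\leq CM,\qquad h\leq CM .
\end{equation}

\smallskip
\noindent\emph{Step 2. $N$ does not concentrate.}
Let $\bar m=\max m$, which is non-negative. Direct computation gives
\begin{equation}\label{eq-powers}
(m-\A)N^p=\Big(\big(1+\tfrac p\alpha\big)m-p^2|\nabla N|^2\Big)N^p\qquad(p\in\mathbb R)
\end{equation}
and
\[
(m-\A)(bN)=b\,(m-\A)N-3N^2\langle\nabla N,\nabla b\rangle-N^3\Delta b .
\]
The coefficient $1+p/\alpha$ is positive for $p=1$ and for $p=-q$. Since $b>0$, the cross term is absorbed by $-bN|\nabla N|^2$ up to an error $CbN^3$. Thus $(m-\A)h\leq C(\bar m+M^2)h$.

Set $\kappa^2=C_1(\bar m+M^2)$. By (b), (c) and \eqref{eq-step1}, we can fix $C_1$ so large that $\kappa\geq1$, $mu+N^2F_\sigma(y,u)\leq\kappa^2u$, and
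\[
(m-\A)h+N^2\p_sF_\sigma(y,s)\,h\leq\kappa^2h\qquad\text{for }\tfrac{1+a}2\leq s\leq1 .
\]
The maximum principle and the convexity of $S_\kappa$ give $u\geq S_\kappa\geq1-2\kappa|t|$. So $u\geq\frac{1+a}2$ on the strip $-c/\kappa\leq t\leq0$, where $c=\frac{1-a}4$.

On this strip, $w=h\sinh(\kappa t+c)/\sinh c$ is a subsolution of the linear equation in \eqref{eq-v}, and $w\leq v$ on its boundary. Since $v$ is a positive solution, the maximum principle applies to $w/v$, and $w\leq v$. Equality holds at $t=0$, so $v_t(0,\cdot)\leq h\kappa\coth c$.

By \eqref{eq-v} and \eqref{eq-step1}, it follows that $\bar m\leq CM^2+CM(\bar m+M^2)^{1/2}$, and therefore
\begin{equation}\label{eq-mbar}
m\leq CM^2 .
\end{equation}
The function $f=N^2/M^2$ now has $\max f=1$ and $\Delta f\geq2N\Delta N/M^2\geq-C$. Hence $f\leq e^{s\Delta}f+Cs$ for all $s>0$. Taking $s=1/(2C)$ and using the bound for the heat kernel at this time, we obtain $1\leq C\int f$. In particular,
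\begin{equation}\label{eq-mean}
M\leq C\int_\Sigma N .
\end{equation}

\smallskip
\noindent\emph{Step 3. The set where $N$ is small.}
Let $\phi=u_t/u=U_t/U$, so that $U_{tt}/U=\phi_t+\phi^2$. Multiply \eqref{eq-U} by $(1+t)^2N^{-1-2\alpha}U^{-1}$ and integrate over $[-1,0]\times\Sigma$. After an integration by parts on $\Sigma$, the second and third terms on the left are non-negative. For the first term,
\[
\int_{-1}^0(1+t)^2(\phi_t+\phi^2)\,dt=h+\int_{-1}^0\big((1+t)^2\phi^2-2(1+t)\phi\big)\,dt\geq h-1 .
\]
Thus $\int_\Sigma(N^{-q}-1)N^{-1-2\alpha}\leq CM^{1-2\alpha}$. For every $x>0$ we have $x^{-q}+x^{-1-2q}\leq(x^{-q}-1)x^{-1-2\alpha}+C$, and so
\begin{equation}\label{eq-small}
\int_\Sigma\big(N^{-q}+N^{-1-2q}\big)\leq C+CM^{1-2\alpha}.
\end{equation}

\smallskip
\noindent\emph{Step 4. The Pohozaev identity.}
Multiplying the equation by $2u_t/N$ shows that
\[
\mathcal E(t)=\int_{\{t\}\times\Sigma}\Big(\frac{u_t^2}N-N|\nabla u|^2+\alpha u^2\Delta N-2N\int_{\sigma a}^uF_\sigma(y,s)\,ds\Big)
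\]
is constant. At both ends $u$ is constant, so the two middle terms integrate to zero there. Hence $\mathcal E(0)=\mathcal E(-T)\geq0$, and by (a),
\[
\delta\int_\Sigma N\leq\int_\Sigma\Big(\frac{h^2}N-\sigma^2b^2N\Big)=\int_\Sigma\big(2\sigma bN^{-q}+N^{-1-2q}\big).
\]
With \eqref{eq-mean} and \eqref{eq-small}, this gives $M\leq C+CM^{1-2\alpha}$. So $M\leq C$, and by \eqref{eq-step1} and \eqref{eq-mbar},
\begin{equation}\label{eq-C0}
1/C\leq N\leq C,\qquad m\leq C .
\end{equation}

\smallskip
\noindent\emph{Step 5. Strict monotonicity.}
By (d) and \eqref{eq-C0}, we can fix $\Lambda$ so large that $m\sigma a+N^2F_\sigma(y,\sigma a)\leq0$ for every solution. From now on $C$ may depend on this $\Lambda$. The function $w=u-\sigma a$ then satisfies $w_{tt}+\A w\leq Cw$. It is positive for $t>-T$ and vanishes at $t=-T$. By the Hopf lemma, $u_t>0$ on all of $Z$.

\smallskip
\noindent\emph{Step 6. Higher derivatives.}
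The function $\phi=v/u$ satisfies
\[
\phi_{tt}+2\phi\phi_t+\A\phi+2N^2\langle\nabla\log u,\nabla\phi\rangle=N^2\big(\p_sF_\sigma-F_\sigma/u\big)\phi\geq-C\phi .
\]
Let $Q$ be the maximum of $(1+t)\phi$ on $[-1,0]\times\Sigma$. If it is attained at $t=0$, then $Q=\max h\leq C$. Otherwise $\phi$ touches $Q/(1+t)$ from below at an interior point. There the inequality gives $2Q-2Q^2\geq-CQ(1+t)^2$, so again $Q\leq C$. Therefore $0<v\leq C$ for $t\geq-\frac12$.

Let $D=1+\max|\Delta N|$. By interpolation, $|\nabla N|^2\leq CD$, and hence $|\A h|\leq CD$. For $t\geq-\frac12$, the function $w=v-h$ thus satisfies $|w|\leq C$ and $|w_{tt}+\A w|\leq CD$, and it vanishes at $t=0$. With $\ell=\frac12D^{-1/2}$, the maximum principle on $[-\ell,0]\times\Sigma$ gives
\[
|w|\leq C|t|/\ell+CD|t|(\ell-|t|).
\]
So $|v_t(0,\cdot)|\leq C\sqrt D$. By \eqref{eq-v}, $D\leq C\sqrt D$, that is, $D\leq C$.

It follows that $N$ is bounded in $C^{1,1/2}$. Now view \eqref{eq-U} near $t=0$ as an elliptic equation with the Neumann condition $U_t=N^\alpha h$. The $W^{2,p}$ and Schauder estimates turn a $C^{k,1/2}$ bound for $N$, $k\geq1$, into a $C^{k+1,1/2}$ bound for $U$ near $t=0$, and hence for $N=U(0,\cdot)^{1/\alpha}$. So $N$ is bounded in every $C^k$. By local estimates for the Dirichlet problem, so is $u$, uniformly in $T$.

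\smallskip
\noindent\emph{Step 7. The case $\sigma=0$.}
Here $F_0(y,s)=s$ and $h=N^{-q}$. Both $u$ and $z=u_{tt}$ solve $w_{tt}+\A w=(m+N^2)w$ and vanish at $t=-T$. Also $z(0,\cdot)=m+N^2$.

Let $\zeta=\max(m+N^2)$. Evaluating at a maximum point of $N$ shows that $\zeta\geq M^2$. The solution $w=\zeta u-z$ is non-negative on $\p Z$, and therefore on $Z$, because $v$ is a positive solution. At a point of $\{t=0\}$ where $m+N^2=\zeta$, we have $w=0$ and $m\geq0$. By \eqref{eq-powers}, at this point
\[
w_t=\zeta h-(m-\A)h-N^2h=\big(\tfrac12m+q^2|\nabla N|^2\big)h\geq0 .
\]
The Hopf lemma forces $w\equiv0$. Then $m=\zeta-N^2\geq0$ everywhere, so $N$ is superharmonic and hence constant. It follows that $u=S_N$ and $N^{1+q}\coth(NT)=1$. The left-hand side of this equation increases from $0$ to $\infty$ with $N$, so \eqref{eq-problem} has exactly one solution for $\sigma=0$.

This solution is non-degenerate. Let $(\dot N,\dot u)$ solve the linearised problem, and let $(\eta,f(t))$ be its component along an eigenfunction of $-\Delta$ with eigenvalue $\xi\geq0$. Then
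\[
f''-N^2(\xi+1)f=N(\alpha\xi+2)\eta\,S_N,\qquad f(-T)=f(0)=0,\qquad f'(0)=-qN^{-q-1}\eta .
\]
If $\eta>0$, the first two conditions give $f\leq0$ and so $f'(0)\geq0$, which contradicts the third. The case $\eta<0$ is the same. Hence $\eta=0$ and $f=0$.

\smallskip
\noindent\emph{Step 8. Existence.}
Given $U\in C^{1,1/2}(Z)$ with $U(0,\cdot)>0$, put $N=U(0,\cdot)^{1/\alpha}$ and $u=N^{-\alpha}U$. Let $\mathcal T_\sigma U=V$ be the solution of
\begin{gather*}
V_{tt}+N^2\Delta V=N^{2+\alpha}F_\sigma(y,u)-(1-2\alpha)N\langle\nabla N,\nabla U\rangle-\alpha^2|\nabla N|^2U,\\
V_t(0,\cdot)=N^\alpha(\sigma bN+N^{-q}),\qquad V(-T,\cdot)=\sigma a\,V(0,\cdot).
\end{gather*}
This linear problem has a unique solution in $C^{2,1/2}(Z)$. Indeed, the mixed problem with prescribed values at $t=-T$ is uniquely solvable. The map sending those values to $\sigma aV(0,\cdot)$ is a contraction in the supremum norm, by the maximum principle. It takes values in $C^{2,1/2}(\Sigma)$, by the Schauder estimates near $t=0$.

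Thus $\mathcal T_\sigma$ is a continuous family of compact, differentiable maps on the closure of
\[
\mathcal O=\big\{U\in C^{1,1/2}(Z):U_t>0\text{ on }Z,\ U(0,\cdot)>1/C_2,\ \|U\|_{C^{1,1/2}}<C_2\big\}.
\]
Its fixed points in $\overline{\mathcal O}$ are smooth, by the bootstrap in Step 6, and they solve \eqref{eq-problem} by \eqref{eq-U}. For large $C_2$, Steps 4--6 show that every solution of \eqref{eq-problem} lies in the open set $\mathcal O$. So the degree of $I-\mathcal T_\sigma$ on $\mathcal O$ is defined and independent of $\sigma$. By Step 7 it is $\pm1$.

Hence \eqref{eq-problem} has a solution with $\sigma=1$ for every $T\geq2$. By Step 6, a subsequence converges smoothly on compact sets as $T\to\infty$. Since $F_1\leq F$ and $h>bN$, the limit has the required properties.
\end{proof}

\subsection{General Bartnik data}

We use the following quantitative form of \eqref{eq-main}, where $\rho\in(0,1)$:
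\begin{equation}\label{eq-rho}
[H+|\omega|]_+^2-(1-\rho^n)[P]_+^2+2(1-\rho^{n-1})|\nabla P|<\frac{n-1}{n-2}(1-\rho^{n-2})R_\gamma .
\end{equation}

\begin{prop}\label{prop-collar}
If $\D$ satisfies \eqref{eq-rho}, then there is a good collar with $u^{2/(n-2)}\geq\rho$ that induces data $\D'\succeq\D$ at $t=0$.
\end{prop}

\begin{proof}
Let $a=\rho^{(n-2)/2}$, and define the continuous function
\[
G(y,s)=\frac\alpha2\Big(R_\gamma s-2|\nabla P|\,s^{\frac n{n-2}}+\frac n{n-1}[P]_+^2\,s^{\frac{n+2}{n-2}}\Big).
\]
Then
\[
2\int_a^1G\,ds=\alpha^2\Big(\frac{n-1}{n-2}(1-\rho^{n-2})R_\gamma-2(1-\rho^{n-1})|\nabla P|+(1-\rho^n)[P]_+^2\Big).
\]
By \eqref{eq-rho} and uniform approximation, there are smooth functions $b>\alpha[H+|\omega|]_+$ and $F$ that satisfy \eqref{eq-bF}, with $F<G$ on $\Sigma\times[a,1]$.

Take $N$ and $u$ from Proposition \ref{prop-lapse}. Define $g$ by \eqref{eq-ansatz}, and put $K=\frac P{n-1}g$. Then $J=-dP$ and $|J|_g=u^{-2/(n-2)}|\nabla P|$, so \eqref{eq-scal} gives
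\[
u^{\frac{n+2}{n-2}}\Big(R_g+\frac n{n-1}[P]_+^2-2|J|_g\Big)\geq\frac2\alpha(G-F)(y,u).
\]
Thus \eqref{eq-good} holds with a uniform margin.

Since $u$ is monotone in $t$ and has bounded derivatives, it converges smoothly to some $u_\infty(y)\geq a$ as $t\to-\infty$. Interpolating between $u$ and $u_\infty$ with a fixed cut-off, far enough down the cylinder, preserves \eqref{eq-good} and produces a good collar. It induces $(\Sigma,\gamma,H',P,0)$ with $H'>b/\alpha>H+|\omega|$, so \eqref{eq-crease} holds with $f=0$.
\end{proof}

\begin{thm}\label{thm-main}
Suppose that some $\D'\succeq\D$ satisfies \eqref{eq-main}, or has $H>0$ and satisfies \eqref{eq-EKM}. Then $\D$ is universally fillable.
\end{thm}

\begin{proof}
By Lemma \ref{lem-crease}, we may assume that $\D'=\D$. If \eqref{eq-main} holds, then so does \eqref{eq-rho} for small $\rho$. The claim follows from Proposition \ref{prop-collar} and Lemmas \ref{lem-close} and \ref{lem-crease}.

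If \eqref{eq-EKM} holds, we use the collar of \cite{EKM} with a different radial profile. Choose a smooth $\psi:(-\infty,0]\to[0,1]$ with $\psi(0)=1$, $\psi=0$ for $t\ll0$, and $\psi'\leq\eps$. Put $r=\exp\int_0^t\psi\leq1$ and $N=(n-1)/H$, and let
\[
g=r^2(N^2dt^2+\gamma),\qquad K_0=2rN\omega\,dt,\qquad K=K_0+\frac P{n-1}g .
\]
These data induce $\D$ at $t=0$. As in \cite[Section 3.1]{EKM}, one computes
\begin{align*}
r^2\big(R_g-|K_0|_g^2\big)&=R_\gamma-2H\Delta H^{-1}-2|\omega|^2-\frac{H^2}{n-1}\big((n-2)\psi^2+2\psi'\big),\\
r^4|J|_g^2&=\big(\dive\omega-2\langle\nabla\log H,\omega\rangle\big)^2+|\psi H\omega-r\,dP|^2 .
\end{align*}
For small $\eps$, \eqref{eq-EKM} therefore implies \eqref{eq-good}, and Lemma \ref{lem-close} applies.
\end{proof}

Taking $W=[0,1]\times\Sigma$, or $W$ a null-cobordism, gives the two consequences stated in Theorem \ref{intro-main}. Under \eqref{eq-EKM} the operator $-2\Delta+R_\gamma$ is positive, so $\Sigma$ admits positive scalar curvature. The horizon can then be taken totally geodesic with $K=0$, which recovers the full conclusion of \cite[Theorem 1]{EKM}.

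Different choices of $\D'$ give further criteria. When $H>|P|$, we write
\[
\mathcal H=\sqrt{H^2-P^2},\qquad\beta=\omega-\frac{H\,dP-P\,dH}{H^2-P^2},
\]
so that $(\Sigma,\gamma,\mathcal H,0,\beta)$ is a boost of $\D$.

\begin{cor}
$\D$ is universally fillable in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $H>|P|$ and $(\mathcal H+|\beta|)^2<\frac{n-1}{n-2}R_\gamma$.
\item $\big[H+\sqrt{P^2+|\omega|^2}\,\big]_+^2<\frac{n-1}{n-2}R_\gamma$.
\item $\theta_+>0$, $\omega=d\log\theta_+$ and $\theta_+\theta_-<\frac{n-1}{n-2}R_\gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), use the boost above. For (ii), use $\D'=(\Sigma,\gamma,H',0,0)$ with $H'$ smooth and slightly larger than $H+\sqrt{P^2+|\omega|^2}$. For (iii), boost so that $\theta_+$ equals a large constant $L$. Then $\omega=0$, $P>0$ and $|\nabla P|=O(1/L)$, while $H^2-P^2$ is unchanged.
\end{proof}

Every cross-section of the future light cone in Minkowski space satisfies (iii) with equality in place of the last inequality.

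\subsection{Time-symmetric data}

\begin{thm}\label{thm-riem}
Let $\lambda\in\mathbb R$ and suppose that $[H]_+^2<\frac{n-1}{n-2}R_\gamma-\frac{n-1}n\lambda$. Then $[0,1]\times\Sigma$ carries a metric with $R_g>\lambda$ for which one boundary component is totally geodesic, and the other has metric $\gamma$ and outward mean curvature $H$.
\end{thm}

\begin{proof}
Repeat the proof of Proposition \ref{prop-collar} with small $a$ and
\[
G=\frac\alpha2\Big(R_\gamma s-\lambda s^{\frac{n+2}{n-2}}\Big),\qquad\text{so that}\qquad 2\int_0^1G\,ds=\alpha^2\Big(\frac{n-1}{n-2}R_\gamma-\frac{n-1}n\lambda\Big).
\]
This gives a metric with $R_g>\lambda$, a $t$-independent end, and boundary mean curvature $H'>H$. Truncate the end, and apply Lemma \ref{lem-crease} with $K=0$.
\end{proof}

\section{Inner mass estimates}\label{sec-mass}

Let $\omega_{n-1}$ be the area of the unit sphere, so that $|\Sigma|_\gamma=\omega_{n-1}r_o^{n-1}$. Following \cite[Section 2.3]{EKM}, the inner mass is
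\[
\m_{BB}(\D)=\sup_\Omega\,\inf_S\ \frac12\Big(\frac{|S|_g}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}} .
\]
Here $\Omega$ ranges over DEC fill-ins with horizon of data $\D'\succeq\D$, and $S$ ranges over hypersurfaces separating $\Sigma$ from the horizon. This quantity is boost invariant.

\begin{thm}\label{thm-mass}
If $\D$ satisfies \eqref{eq-rho}, then it has a strict DEC fill-in with horizon in which every separating hypersurface has area at least $\rho^{n-1}|\Sigma|_\gamma$. In particular, $\m_{BB}(\D)\geq\frac12(\rho r_o)^{n-2}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop-collar} with a slightly larger value of $\rho$. Then apply the second part of Lemma \ref{lem-close}, followed by Lemma \ref{lem-crease}. These last two steps change the metric arbitrarily little in $C^0$. We obtain a fill-in of $\D$ on $[t_1,0]\times\Sigma$ whose projection to $(\Sigma,\rho^2\gamma)$ is $1$-Lipschitz. A separating hypersurface meets every line $[t_1,0]\times\{y\}$, so it projects onto $\Sigma$.
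\end{proof}

Applying this to $(\Sigma,\gamma,\mathcal H,0,\beta)$ and optimising $\rho$ gives the following.

\begin{cor}\label{cor-mass}
If $H>|P|$ and $(\mathcal H+|\beta|)^2<\frac{n-1}{n-2}R_\gamma$, then
\[
\m_{BB}(\D)\geq\frac{r_o^{n-2}}2\min_\Sigma\Big(1-\frac{n-2}{n-1}\frac{(\mathcal H+|\beta|)^2}{R_\gamma}\Big).
\]
\end{cor}

For a sphere of symmetry in the Schwarzschild exterior, the right-hand side is the mass parameter. In time symmetry it is the quantity of \cite{MM} with the Laplacian term deleted. The estimates in \cite[Section 4]{EKM} can still be stronger for some data, for example when $\omega\neq0$ and $\mathcal H$ is small.

\section{Application to the positive mass theorem, and sharpness}\label{sec-pmt}

\subsection{A positive mass theorem with boundary}

We use asymptotic flatness in the sense of \cite{JW}. There is one end, on which
\[
g-\delta\in C^{2,\theta}_{-q},\qquad K\in C^{1,\theta}_{-1-q},\qquad \mu,J\in C^{0,\theta}_{-n-q_0},
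\]
with $0<\theta<1$, $\frac{n-2}2<q<n-2$ and $0<q_0<q-\frac{n-2}2$. For $n\geq8$, the corresponding decay is required of all derivatives of $g$ and $K$. Jang and Wood \cite[Corollary 1.4]{JW} prove that such data, with compact boundary and satisfying the DEC, have ADM energy-momentum $E\geq|p|$ whenever their boundary data admit a DEC fill-in without horizon. Their result is used only in the next theorem.

\begin{thm}\label{thm-pmt}
Let $(M,g,K)$ be asymptotically flat and satisfy the DEC. Let $\D$ be the data induced on $\Sigma=\p M$ with respect to the normal pointing into $M$. If $\D$ satisfies the hypothesis of Theorem \ref{thm-main}, then $E\geq|p|$.
\end{thm}

\begin{proof}
Truncating the end of $M$ and attaching a ball gives a compact manifold $W$ with $\p W=\Sigma$. Theorem \ref{thm-main} provides a DEC fill-in on $W$.
\end{proof}

For example, suppose that $\overline\theta_\pm=\max_\Sigma\theta_\pm$ are positive, and let $\Theta^2=\overline\theta_+\overline\theta_-$. A constant boost shows that $(\Sigma,\gamma,\Theta,0,\omega)\succeq\D$. So it is enough that
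\[
\frac{n-2}{n-1}(\Theta+|\omega|)^2<R_\gamma .
\]
This is implied by the hypothesis of \cite[Theorem 3]{EKM}, which also assumes that $M$ is spin.

\subsection{Sharpness}\label{sec-sharp}

The next proposition is a quasi-local form of $E\geq|p|$ near the round sphere. We use Witten's argument with a spectral boundary condition, in the manner of Herzlich \cite{Herzlich}; see \cite{Raulot} for related inequalities.

\begin{prop}\label{prop-obstruction}
Let $(\Sigma,\gamma)$ be the unit sphere in $\mathbb R^n$, and let $x=\langle e,\cdot\rangle$ for a unit vector $e$. Suppose that $|H-(n-1)|+|P|+|\omega|\leq\eps\leq1$, and that $\D$ has a spin DEC fill-in $\Omega$, with or without horizon. Then
\begin{equation}\label{eq-obstruction}
\Big|\int_\Sigma\big(Px-\omega(\nabla x)\big)\Big|\leq\int_\Sigma(n-1-H)+\eps^2|\Sigma| .
\end{equation}
\end{prop}

\begin{proof}
We use the spacetime spinors of \cite{BC} and \cite[Appendix A]{EKM}, with timelike unit vector $\tau$, connection $\overline\nabla$ and Dirac--Witten operator $D_W$. Suppose that $D_W\psi=0$, with $\nu\tau\psi=\psi$ on each MOTS and $\nu\tau\psi=-\psi$ on each MITS, where $\nu$ points into $\Omega$ there. The Weitzenb\"ock formula and the DEC then give
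\[
\int_\Omega|\overline\nabla\psi|^2\leq\int_\Sigma\Big\langle\psi,D^\Sigma\psi-\frac{n-1}2\psi-\frac12V\psi\Big\rangle,\qquad V=H-(n-1)+(P\nu-\omega)\tau .
\]
The endomorphism $V$ is Hermitian, with norm at most $\eps$.

The sphere has a unique spin structure, so we can identify the spinors along $\Sigma$ with those along the boundary of the Euclidean ball. The boundary Dirac operator $D^\Sigma$ has eigenvalues $\pm(\frac{n-1}2+j)$, $j\geq0$. A constant spinor $\psi_0$ has eigenvalue $\frac{n-1}2$. If $\psi|_\Sigma=\psi_0+\psi_-$ with $\psi_-$ in the negative spectral subspace, then
\begin{equation}\label{eq-witten}
2\int_\Omega|\overline\nabla\psi|^2\leq-2(n-1)\|\psi_-\|_{L^2}^2-\int_\Sigma\langle\psi,V\psi\rangle .
\end{equation}

The chirality condition on the horizon, together with the vanishing of the positive spectral part on $\Sigma$, is an elliptic self-adjoint boundary condition for $D_W$ \cite{BC,BB}. By \eqref{eq-witten} with $\psi_0=0$, an element of its kernel is $\overline\nabla$-parallel and vanishes on $\Sigma$, so it is zero. Hence a solution $\psi$ exists for every $\psi_0$, and \eqref{eq-witten} yields
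\[
\int_\Sigma\langle\psi_0,V\psi_0\rangle\leq-(2n-2-\eps)\|\psi_-\|_{L^2}^2+2\eps\|\psi_0\|_{L^2}\|\psi_-\|_{L^2}\leq\eps^2\|\psi_0\|_{L^2}^2 .
\]
Choose $\psi_0$ of unit length with $e\tau\psi_0=\pm\psi_0$. Since $X\tau$ anticommutes with $e\tau$ for $X\perp e$, we have $\langle\psi_0,V\psi_0\rangle=H-(n-1)\pm(Px-\omega(\nabla x))$. The two signs give \eqref{eq-obstruction}.
\end{proof}

\begin{cor}\label{cor-sharp}
Let $0<\kappa<1$. Theorem \ref{thm-main} becomes false if any one of $R_\gamma$, $[P]_+^2$, $|\nabla P|$, $|\omega|$ in \eqref{eq-main} is replaced by $\kappa^{-1}R_\gamma$, $\kappa^{-1}[P]_+^2$, $\kappa|\nabla P|$, $\kappa|\omega|$, respectively.
\end{cor}

\begin{proof}
All of the examples are on the unit sphere, where $\frac{n-1}{n-2}R_\gamma=(n-1)^2$. We show that they have no strict DEC fill-in on the ball.

For small $\eps>0$, the data $(H,P,\omega)=(n-1+\eps,0,0)$ violate \eqref{eq-obstruction}. This settles the first case. By Lemma \ref{lem-crease}, their constant boost with $P=1$ has no strict DEC fill-in on the ball either. It has $H^2-P^2=(n-1+\eps)^2$, which settles the second case.

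For the remaining cases, let $\varphi=\varphi(x)$ be smooth, non-decreasing and non-constant, with $\varphi'$ supported in $\{x^2<1-\kappa^2\}$. Then $|\nabla\varphi|$ is smooth, and $|\nabla x|>\kappa$ on its support. Fix $\eta>0$ with
\[
\int_\Sigma\big(\kappa|\nabla\varphi|+\eta\big)<\int_\Sigma|\nabla\varphi||\nabla x| .
\]
Put $H=n-1-\frac\eps{n-1}(\kappa|\nabla\varphi|+\eta)$, and take either $(P,\omega)=(\eps\varphi,0)$ or $(P,\omega)=(0,\frac\eps{n-1}d\varphi)$.

For small $\eps$, the first choice has $H^2+2\kappa|\nabla P|<(n-1)^2$, and the second has $0<H+\kappa|\omega|<n-1$. Since $-\Delta x=(n-1)x$, the left-hand side of \eqref{eq-obstruction} equals $\frac\eps{n-1}\int|\nabla\varphi||\nabla x|$ in both cases. The right-hand side is $\frac\eps{n-1}\int(\kappa|\nabla\varphi|+\eta)+O(\eps^2)$. So \eqref{eq-obstruction} fails for small $\eps$.
\end{proof}

\begin{rem}
The example with $P=\eps\varphi$ has $\omega=0$ and $0<H^2-P^2<\frac{n-1}{n-2}R_\gamma$ at every point, yet it has no spin DEC fill-in, with or without horizon. In dimension $3$ it is a round sphere of positive Hawking energy that bounds no orientable DEC initial data set.
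\end{rem}

\end{document}
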